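\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{assumptions}[equation]{Assumptions}
\newtheorem{ex}[equation]{Example}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\del}{\partial}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\Br}{Bar}

\begin{document}

\title[Krull's height theorem for dg algebras]{On Krull's height theorem for associative differential graded algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


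\begin{abstract}
A torus that acts freely on a product of $m$ spheres has rank at most $m$. The proof by rational homotopy theory comes down to Krull's height theorem, and it depends on the existence of strictly commutative models.

In this paper we show that the underlying algebraic statement needs neither commutativity nor characteristic zero. Let $F$ be an associative dg algebra, with cohomology bounded below, over a positively graded polynomial ring in characteristic different from two. If the closed fiber of $F$ has the cohomology of a product of $m$ simply connected spheres, then the annihilator of $H(F)$ has height at most $m$. More generally, the height is bounded by the polynomial growth rate of the bar homology of the fiber.

This settles the associative algebraic form of the sphere rank problem. It does not settle the topological problem for $(\Z/p)^r$.
\end{abstract}

\maketitle

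\tableofcontents

\section{Introduction}

Throughout, a {\em dg algebra} is associative, unital and cohomologically graded. (It is not assumed to be commutative, even up to homotopy.) Let $k$ be a field and let $S = k[x_1, \dots, x_r]$ be a polynomial ring on variables of positive even degree, with zero differential. A dg $S$-algebra $F$ has a {\em closed fiber}
$$
A = F \otimes^{\mathbf L}_S k,
$$
and it determines the homogeneous ideal
$$
I_F = \ker\bigl(S \to H(F)\bigr),
$$
which is the annihilator of $H(F)$. We are interested in how the fiber limits the height of $I_F$.

The model case comes from topology. If a torus $T$ of rank $r$ acts on a finite complex $X$, one takes $S = H^*(BT;k)$ and lets $F$ be a model for the cochains on the Borel construction. Then $H(A) = H^*(X;k)$, and $I_F$ has height $r$ if the action is free. It follows from work of Allday and Halperin \cite{AH} that $r \le m$ when $X$ is a product of $m$ spheres. The same inequality for free actions of $(\Z/p)^r$ is the {\em sphere rank conjecture}. Carlsson \cite{Carlsson} proved it for homologically trivial actions on spheres of equal dimension, Hanke \cite{Hanke} proved it for $p > 3\dim X$, and VandeBogert \cite{VdB} recently proved it for $p = 2$.

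Two kinds of algebraic argument are available for bounding the height of $I_F$. The first uses strictly commutative models, over $\mathbb Q$ in \cite{AH} and in the tame range in \cite{Hanke}. The second ignores the multiplication and treats $F$ as a dg module. For instance, the class inequality of Avramov, Buchweitz and Iyengar \cite{ABI} bounds the height by one less than the number of degrees in which $H(A)$ is non-zero. For $m$ spheres of the same dimension this gives $m$, but in general it gives $2^m - 1$. In characteristic two, the generalized total rank conjecture \cite{VdB} gives $2^{\height I_F} \le \dim_k H(A)$, and hence the bound $m$. In every other characteristic, that inequality fails for dg modules, by the examples of Iyengar and Walker \cite{IW}.

Our purpose is to show that, in exactly these remaining characteristics, an associative multiplication is enough to give the sharp bound for spheres. Theorem \ref{MainThm} is the general statement, and the following is its main special case.

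\begin{thm} \label{introthm}
Let $k$ be a field with $\operatorname{char} k \ne 2$, and let $F$ be a dg $S$-algebra such that $H(F)$ is bounded below. Assume there is an isomorphism of graded algebras
$$
H(F \otimes^{\mathbf L}_S k) \cong H^*(S^{n_1} \times \cdots \times S^{n_m}; k), \qquad n_1, \dots, n_m \ge 2.
$$
Then $\height I_F \le m$. In particular, if $H(F)$ is finite dimensional, then $r \le m$.
\end{thm}

The fiber is not required to be formal, and no relation is imposed between the characteristic and the numbers $r, m, n_1, \dots, n_m$. The bound is attained by the Koszul algebra on $x_1^2, \dots, x_m^2$. Theorem \ref{introthm} can also be phrased in terms of free actions.

\begin{ex} \label{IntroEx}
Assume $\operatorname{char} k \ne 2$. Let $A$ be a bounded below dg $k$-algebra with the cohomology of a product of $m$ spheres of dimension at least two. Suppose the exterior algebra $E = \Lambda(\xi_1, \dots, \xi_r)$ acts on $A$, with each $\xi_i$ acting as a derivation of degree $-1$ that anticommutes with the differential. If $A$ is perfect as a dg $E$-module, then $r \le m$.
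\end{ex}

The main step is a lower bound on Hochschild homology that does not depend on $F$; see Theorem \ref{GrowthThm}. It uses two ideas from the literature. The first is the Gauss--Manin connection of Getzler \cite{Getzler}, which rests on the homotopy formula of Rinehart \cite{Rinehart} and Goodwillie \cite{Goodwillie}. The second is that the cyclic homology of an algebra in characteristic $p$, taken over the Witt vectors, behaves like crystalline cohomology; this is due to Petrov and Vologodsky \cite{PV}. Polynomial growth of loop space homology has been studied as a complete intersection condition by Benson, Greenlees and Shamir \cite{BGS}, among others.

We stress that the result is algebraic. The sphere rank conjecture for $(\Z/p)^r$ with $p$ odd is not proved here, and Remark \ref{RemFinite} explains why the method does not reach it.

\section{Overview}

We first recall the commutative argument and then describe what replaces it.

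\subsection{The commutative case}
Suppose that $\operatorname{char} k = 0$, that $F$ is graded-commutative, and that $H(A)$ is an exterior algebra on $m$ generators of odd degree. Then $F$ has a Sullivan model $S \otimes \Lambda(y_1, \dots, y_m)$, in which $dy_i \equiv a_i$ modulo $(y_1, \dots, y_m)$ for some $a_i \in S$. Setting all $y_i$ equal to zero gives a map of dg algebras onto $S/(a_1, \dots, a_m)$. Hence $I_F \subseteq (a_1, \dots, a_m)$, and Krull's theorem applies.

For an associative algebra one cannot simply discard the odd elements, since they need not be nilpotent. The algebra $S\langle y \rangle/(y^2 - f)$, with $y$ of odd degree and $f \in S$ non-zero, already shows this. We will not produce $m$ equations at all. Instead we estimate the Hochschild homology $\HH(F/S)$ from above and from below.

\subsection{The argument in characteristic zero}
Assume all $x_i$ have degree two, and let $d = \dim S/I_F$. A spectral sequence bounds $\HH(F/S)$ by $H(F) \otimes \Tor^A(k,k)$. For a product of $m$ spheres, the part of $\HH(F/S)$ in degrees up to $N$ therefore has dimension $O(N^{d+m})$.

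For the lower bound, consider the unit map from $S[u]$ to the negative cyclic homology of $F$ over $S$. The Gauss--Manin connection shows that its kernel is stable under the operators $u\,\del/\del x_i$. The augmentation of the fiber shows that every element of the kernel vanishes at $x = 0$. By Taylor's formula the kernel is zero. This forces $\HH(F/S)$ to have dimension at least a constant times $N^r$ in degrees up to $N$, and so $r \le d + m$.

\subsection{The argument in odd characteristic}
In characteristic $p$, Taylor's formula loses all information beyond order $p$. We therefore regard $F$ as an algebra over $W[x_1, \dots, x_r]$, where $W$ is a discrete valuation ring of characteristic zero with residue field $k$. The resulting Hochschild complex is too large for counting, and we use a quotient $M_c$ of it that is built from $c$ shifted copies of the original complex. The table lists the changes.

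\begin{center}
{\small
\begin{tabular}{| p{2.2in} | p{2.2in}|}
\hline
Characteristic zero & Characteristic $p > 2$ \\
\hline \hline
the Hochschild complex of $F$ over $S$ & the complex $M_c$ over $W[x_1, \dots, x_r]$ \\
\hline
dimension over $k$ & length over $W$ \\
\hline
the unit is non-zero in the fiber & the unit generates a module of length at least $c/2$ in the fiber \\
\hline
$N!$ is invertible & $N!$ has valuation at most $N/2$ \\
\hline
\end{tabular}
}
\end{center}

Taking $c = 2N$ multiplies both the upper and the lower bound by a factor of order $N$, so the comparison is unaffected. We will write a single proof that covers both columns.

\section{Models and Hochschild homology}

The following data are fixed until the end of the proof of Theorem \ref{GrowthThm}.

\begin{assumptions} \label{ass}
The data $(k, S, F)$ satisfy:
\begin{enumerate}
\item $k$ is a field with $\operatorname{char} k \ne 2$, and $S = k[x_1, \dots, x_r]$ with each $x_i$ of degree two. \label{ass1}
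\item $F$ is a dg $S$-algebra and $H(F)$ is bounded below. \label{ass2}
\item The cohomology of $F \otimes^{\mathbf L}_S k$ is finite dimensional, equals $k$ in degree zero, and vanishes in degree one and in negative degrees. \label{ass3}
\end{enumerate}
\end{assumptions}

\begin{lem} \label{lemlow}
The $S$-module $H(F)$ is finitely generated. The map $S \to H(F)$ is bijective in degrees at most one and injective in degree two.
\end{lem}

\begin{proof}
Since $H(F)$ is bounded below, the dg $S$-module $F$ has a minimal semifree resolution $S \otimes_k V$, and $V \cong H(F \otimes^{\mathbf L}_S k)$. As $V$ is finite dimensional, $H(F)$ is finitely generated. The complex $S \otimes V$ is zero in negative degrees and in degree one, and it is one dimensional in degree zero. So $H^0(F)$ is spanned by the unit, $H^1(F) = 0$, and there are no boundaries in degree two.
\end{proof}

\subsection{A model over a discrete valuation ring}
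If $\operatorname{char} k = 0$, let $W = k[[\pi]]$. If $\operatorname{char} k = p > 2$, let $W$ be a Cohen ring of $k$ and let $\pi = p$. In both cases $W$ is a discrete valuation ring of characteristic zero with uniformizer $\pi$ and residue field $k$. Its valuation $v$ satisfies
\begin{equation} \label{Efact}
v(n!) \le n/2 \quad \text{for all } n \ge 0.
\end{equation}
Indeed, $v(n!) = 0$ in the first case and $v(n!) \le n/(p-1)$ in the second. This is our only use of the hypothesis on the characteristic.

Set $R = W[x_1, \dots, x_r]$, and let
$$
K = R \otimes_W \Lambda(\ve), \qquad |\ve| = -1, \quad d\ve = \pi,
$$
be the Koszul algebra on $\pi$. It is graded-commutative, and the surjection $K \to S$ is a quasi-isomorphism. We regard $F$ as a dg $K$-algebra through this map. For a graded free $W$-module $U$, write $T(U)$ for its tensor algebra over $W$.

\begin{lem} \label{lemmodel}
There is a quasi-isomorphism of dg $K$-algebras $G \to F$ with the following properties. As a graded algebra, $G = K \otimes_W T(U)$ for a graded free $W$-module $U$ concentrated in degrees at least two. As a dg $K$-module, $G$ is semifree.
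\end{lem}

\begin{proof}
We begin with a general observation. Suppose $G'$ is obtained from $K$ by adjoining free non-commuting variables in stages, the differential of each variable lying in the previous stage. Give each variable a positive weight exceeding the total weight of every word that occurs in its differential. Then the differential of a word is a $K$-linear combination of words of smaller weight. So $G'$ is semifree over $K$, and therefore $G' \to G' \otimes_K S$ is a quasi-isomorphism.

We now construct maps $G_n \to F$, for $n \ge 1$, that are bijective on cohomology in degrees at most $n$ and injective in degree $n+1$. By Lemma \ref{lemlow} we may take $G_1 = K$. To form $G_{n+1}$, adjoin to $G_n$ variables of degree $n+1$ of two kinds. Those of the first kind are cocycles that map to a $k$-basis of the cokernel of $H^{n+1}(G_n) \to H^{n+1}(F)$. The differentials of those of the second kind represent a $k$-basis of the kernel of $H^{n+2}(G_n) \to H^{n+2}(F)$, and these variables are sent to bounding cochains in $F$.

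The algebra $G_{n+1} \otimes_K S$ is generated over $k$ in degrees at least two. In degrees at most $n+2$ it therefore differs from $G_n \otimes_K S$ only by the $k$-span of the new variables. By the observation above, $G_{n+1} \to F$ has the required property. Take $G = \bigcup_n G_n$.
\end{proof}

The map $G \otimes_K S \to F$ is a quasi-isomorphism of dg $S$-algebras. From now on we replace $F$ by $G \otimes_K S$, and we put $A = F \otimes_S k$. Thus $A = k \oplus \overline{A}$ with $\overline{A}$ in degrees at least two, and $F = S \otimes_k A$ as a graded algebra.

\subsection{An upper bound}
For a dg algebra $Q$ over a graded-commutative dg ring $P$, let $C_\bullet(Q/P)$ be the cyclic dg module with $C_n(Q/P) = Q^{\otimes_P (n+1)}$. Let $C(Q/P)$ be its normalized total complex. It is formed with direct sums, and an element of $C_n$ of internal degree $i$ has degree $i - n$. We write $b$ for the total differential, which includes the internal one, and $B$ for Connes' operator. Put
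$$
h_n = \dim_k H^n\bigl(C(F/S)\bigr) \qquad \text{and} \qquad t_n = \dim_k H^n(\Br A),
$$
where $\Br A = \bigoplus_j (\overline{A}[1])^{\otimes j}$ is the reduced bar construction. The $h_n$ are the dimensions of the graded pieces of $\HH(F/S)$, and the $t_n$ are those of $\Tor^A(k,k)$.

\begin{prop} \label{propupper}
We have $h_n = 0$ for $n < 0$, and for all $n$
$$
h_n \le \sum_{i + j = n} \dim_k H^i(F) \cdot t_j.
$$
\end{prop}

\begin{proof}
As a graded vector space, $C(F/S) = F \otimes_k \Br A$, and both factors lie in non-negative degrees. Filter by the degree in the first factor. The differential is the sum of the following terms:
\begin{itemize}
\item the differential of $\Br A$, which preserves that degree;
\item the differential of the first factor, which raises it by one;
\item the remaining part of the internal differential on the other tensor factors, whose coefficients lie in $(x_1, \dots, x_r)$;
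\item the first and last faces, which multiply the first factor by an element of $\overline{A}$.
\end{itemize}
The last two kinds of terms raise the degree of the first factor by at least two. We obtain a first quadrant spectral sequence with $E_2 = H(F) \otimes_k H(\Br A)$ that converges to $H(C(F/S))$.
\end{proof}

\section{Thickening the Hochschild complex} \label{sec:thick}

We now work with the cyclic dg module $C_\bullet = C_\bullet(G/R)$. Let $\ve_i \in C_n$ denote the copy of $\ve$ in the $i$-th tensor factor, for $0 \le i \le n$. These elements are graded-central in the algebra $C_n$, and they make it a free graded module over $\Lambda_n = \Lambda_W(\ve_0, \dots, \ve_n)$. Let $L_n$ be the $W$-span of the differences $\ve_i - \ve_j$, and let $J_n \subset \Lambda_n$ be the ideal generated by $L_n$.

The elements of $L_n$ are cocycles. Each face, degeneracy and rotation of $C_\bullet$ is semilinear over a map of exterior algebras that sends every $\ve_i$ to some $\ve_j$. So for each $c \ge 0$, the submodules $J_n^c C_n$ form a cyclic dg submodule $J^c C_\bullet$.

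\begin{defn}
For $c \ge 1$, let $(M_c, b, B)$ be the normalized mixed complex of $C_\bullet / J^c C_\bullet$. Let $M_c[[u]]$ be its negative cyclic complex, where $u$ has degree two and the differential is $D = b + uB$.
\end{defn}

\begin{prop} \label{proplength}
For all $n$,
$$
\length_W H^n\bigl(M_c[[u]]\bigr) \le c \sum_{i \le n + 2c} h_i.
$$
\end{prop}

\begin{proof}
We have $\Lambda_n = \Lambda(\ve_0) \otimes_W \Lambda(L_n)$, and $C_n / J_n C_n = C_n(G/K)$. Since $C_n$ is free over $\Lambda_n$, multiplication gives an isomorphism of simplicial dg modules
$$
C_\bullet(G/K) \otimes_W \Lambda^j(L_\bullet) \xrightarrow{\ \cong\ } J^j C_\bullet / J^{j+1} C_\bullet.
$$
Here $\Lambda^j(L_\bullet)$ lies in internal degree $-j$ and has zero internal differential.

The module $L_n$ has the basis $\delta_i = \ve_i - \ve_0$, for $1 \le i \le n$. The degenerate part of $\Lambda^j(L_n)$ is spanned by the monomials that omit some $\delta_i$. So the normalization of $\Lambda^j(L_\bullet)$ is free of rank one on $\delta_1 \cdots \delta_j$, which has simplicial degree $j$ and total degree $-2j$. By the Eilenberg--Zilber theorem, the normalized total complex of $J^j C_\bullet / J^{j+1} C_\bullet$ is quasi-isomorphic to $C(G/K)[2j]$.

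Because $G$ is semifree over $K$, each map $C_n(G/K) \to C_n(F/S)$ is a quasi-isomorphism, and hence so is $C(G/K) \to C(F/S)$. Normalization is exact, so the $J$-adic filtration of $M_c$ gives
$$
\length_W H^n(M_c) \le \sum_{j=0}^{c-1} h_{n + 2j}.
$$
In particular $H(M_c)$ is bounded below. The $u$-adic filtration of $M_c[[u]]$ is complete, and it therefore gives
$$
\length_W H^n\bigl(M_c[[u]]\bigr) \le \sum_{a \ge 0} \length_W H^{n - 2a}(M_c) \le \sum_{j=0}^{c-1} \sum_{a \ge 0} h_{n - 2a + 2j}.
$$
Each of the $c$ inner sums is at most $\sum_{i \le n + 2c} h_i$.
\end{proof}

The chain $1 \in C_0$ is a cocycle of $M_c[[u]]$, so it defines a map of graded $R[u]$-modules
\begin{equation} \label{Eunit}
\eta_c : R[u] \to H\bigl(M_c[[u]]\bigr), \qquad s \mapsto [s \cdot 1].
\end{equation}
The next lemma controls the constant terms of the elements of its kernel. The computation is the familiar one that relates the cyclic homology of $k$ over $W$ to divided powers of $\pi$; compare \cite{PV}.

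\begin{lem} \label{lemconst}
Let $s \in \ker \eta_c$ be homogeneous of degree $2N$, and write $s|_{x = 0} = w u^N$ with $w \in W$. Then $v(w) \ge c/2$.
\end{lem}

\begin{proof}
Let $K_0 = K/(x_1, \dots, x_r) = \Lambda_W(\ve)$. It is concentrated in degrees $-1$ and $0$. So the algebra map $G \to K_0$ that sends $U$ and the $x_i$ to zero commutes with differentials. It induces a map of mixed complexes $M_c \to M_c^0$, where $M_c^0$ is the normalized complex of $C_\bullet(K_0/W)/J^c$. It follows that $w u^N \cdot 1$ is a boundary in $M_c^0[[u]]$.

The $W$-module $M_c^0$ has the basis
$$
\sigma_j = 1 \otimes \ve^{\otimes j}, \qquad \tau_j = \ve \otimes \ve^{\otimes j}, \qquad 0 \le j < c,
$$
with $\sigma_j$ in degree $-2j$ and $\tau_j$ in degree $-2j-1$. All faces of $\tau_j$ vanish because $\ve^2 = 0$. Applying the internal differential to any factor of $\tau_j$ but the first gives a degenerate chain. The shift of $\ve$ has even degree, so the $j+1$ rotations that occur in $B\tau_j$ all have the same sign. Thus
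$$
D\tau_j = \pi \sigma_j + (j+1)\, u\, \sigma_{j+1},
$$
with the convention that $\sigma_c = 0$.

Let $e = \lceil c/2 \rceil$. Define a $W$-linear map $\lambda$ from the degree $2N$ part of $M_c^0[[u]]$ to $W/\pi^e$ by
$$
\lambda\bigl(\sigma_j u^{N + j}\bigr) = \frac{(-\pi)^j}{j!}.
$$
These fractions lie in $W$ by \eqref{Efact}. For $j < c - 1$ we have $\lambda(D(\tau_j u^{N+j})) = 0$ by direct cancellation. For $j = c - 1$ the value is $\pm \pi^c/(c-1)!$, which has valuation at least $e$ by \eqref{Efact}. So $\lambda$ vanishes on all boundaries. Since $\lambda(w \sigma_0 u^N) = w$, we get $w \in \pi^e W$.
\end{proof}

\section{The Gauss--Manin connection (following Getzler)}

We recall the Cartan homotopy formula. For ungraded algebras it is due to Rinehart \cite{Rinehart}; see also \cite{Goodwillie} and \cite[\S 4.1]{Loday}. The differential graded version below is contained in Getzler's paper \cite{Getzler}. It is an identity with integer coefficients.

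\begin{thm}[Rinehart, Getzler] \label{Cartan}
Let $Q$ be a dg algebra over a commutative ring $P$ that is graded in even degrees and has zero differential. Let $\kappa$ be a homogeneous $P$-linear derivation of $Q$ with $[d, \kappa] = 0$. Let $\mathcal L_\kappa$ be the operator on $C(Q/P)$ that applies $\kappa$ to one tensor factor at a time, with the Koszul signs. Then there are $P$-linear operators $e_\kappa$ and $E_\kappa$ on $C(Q/P)$ such that
$$
[\, b + uB,\ e_\kappa + u E_\kappa \,] = u \mathcal L_\kappa.
$$
On $C_n(Q/P)$, each of $e_\kappa$ and $E_\kappa$ is a signed sum of operators of the following form: apply $\kappa$ to one tensor factor, and then apply a composite of faces, degeneracies and rotations.
\end{thm}

For example, $e_\kappa$ applies $\kappa$ to a factor adjacent to the initial one and multiplies the result into the initial factor. We will need only the description in the theorem. It shows in particular that $e_\kappa(1) = E_\kappa(1) = 0$, since $\kappa(1) = 0$.

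\begin{prop} \label{propstable}
For every $c \ge 1$, the kernel of the map $\eta_c$ of \eqref{Eunit} is stable under the operators $u\,\del/\del x_i$, for $1 \le i \le r$.
\end{prop}

\begin{proof}
Let $\del = \del/\del x_i$ act on $G = R \otimes_W \Lambda(\ve) \otimes_W T(U)$ through the first factor. It is a derivation of the underlying graded algebra. The commutator $\kappa = [\del, d]$ is an $R$-linear derivation of degree $-1$ with $[d, \kappa] = 0$. Moreover $\kappa(\ve) = \del(\pi) = 0$.

Let $\del$ also act on $C_n = R \otimes_W (\Lambda(\ve) \otimes_W T(U))^{\otimes (n+1)}$ through the first factor. The multiplication of $G$ does not involve the $x_i$, so $\del$ commutes with all faces, degeneracies and rotations. Only the internal differential contributes to its commutator with $D$, and we find $[\del, D] = \mathcal L_\kappa$ on $C(G/R)[[u]]$.

The operator $e_\kappa + u E_\kappa$ has degree zero. By Theorem \ref{Cartan}, the operator
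$$
\nabla = u\del + e_\kappa + u E_\kappa
$$
satisfies $[\nabla, D] = u \mathcal L_\kappa - u \mathcal L_\kappa = 0$.

We claim that $\nabla$ descends to $M_c[[u]]$. The operator $\del$ is $\Lambda_n$-linear. Since $\kappa(\ve) = 0$, applying $\kappa$ to one tensor factor is $\Lambda_n$-linear in the graded sense. So both preserve $J^c C_\bullet$. The cyclic structure maps do too, and hence so do $e_\kappa$ and $E_\kappa$. This proves the claim.

Thus $\nabla$ acts on $H(M_c[[u]])$. For $s \in R[u]$ we have $\nabla(s \cdot 1) = (u \del s) \cdot 1$, because $e_\kappa$ and $E_\kappa$ are $R[u]$-linear and kill $1$. So $\eta_c(u \del s) = \nabla \eta_c(s)$.
\end{proof}

\begin{cor} \label{corcoeff}
Let $s = \sum_{|\alpha| \le N} s_\alpha x^\alpha u^{N - |\alpha|}$, with $s_\alpha \in W$, be an element of $\ker \eta_c$. Then $v(s_\alpha) \ge (c - N)/2$ for all $\alpha$.
\end{cor}

\begin{proof}
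By Proposition \ref{propstable}, the element $u^{|\alpha|} \del^\alpha s$ lies in $\ker \eta_c$. It is homogeneous of degree $2N$, and its value at $x = 0$ is $\alpha!\, s_\alpha u^N$. Lemma \ref{lemconst} gives $v(\alpha!\, s_\alpha) \ge c/2$, and \eqref{Efact} gives $v(\alpha!) \le |\alpha|/2 \le N/2$.
\end{proof}

\section{The height theorem}

\subsection{A lower bound for Hochschild homology}
We now combine the results of the last two sections.

\begin{thm} \label{GrowthThm}
Under Assumptions \ref{ass}, for every $N \ge 1$,
$$
\sum_{n \le 6N} h_n \ \ge\ \frac{1}{4} \binom{N + r}{r}.
$$
\end{thm}

\begin{proof}
Take $c = 2N$. The degree $2N$ part of $R[u]$ is a free $W$-module of rank $\binom{N+r}{r}$. By Corollary \ref{corcoeff}, every element of $\ker \eta_c$ in this degree is divisible by $\pi^{\lceil N/2 \rceil}$. The image of $\eta_c$ in degree $2N$ therefore has length at least $\frac{N}{2} \binom{N+r}{r}$. Proposition \ref{proplength} now gives
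$$
\frac{N}{2} \binom{N + r}{r} \le \length_W H^{2N}\bigl(M_c[[u]]\bigr) \le 2N \sum_{n \le 6N} h_n. \qedhere
$$
\end{proof}

\subsection{The main theorem and its consequences}
From here on the variables $x_i$ may have any positive even degrees.

\begin{thm} \label{MainThm}
Let $k$ be a field with $\operatorname{char} k \ne 2$, and let $F$ be a dg $S$-algebra satisfying conditions \eqref{ass2} and \eqref{ass3} of Assumptions \ref{ass}. Let $A$ be its closed fiber, and let $t_n$ be the dimension of $\Tor^A(k,k)$ in cohomological degree $n$. If
$$
\sum_{n \le N} t_n = O(N^m),
$$
then $\height I_F \le m$.
\end{thm}

\begin{proof}
Let $S' = k[z_1, \dots, z_r]$, with each $z_i$ of degree two, and map $x_i$ to $z_i^{|x_i|/2}$. Then $S'$ is finite and free over $S$. The algebra $F' = F \otimes_S S'$ has the same closed fiber as $F$, and $I_{F'} = I_F S'$ has the same height as $I_F$. So we may assume that all of Assumptions \ref{ass} hold.

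Let $d = \dim S/I_F$. By Lemma \ref{lemlow}, $H(F)$ is a finitely generated graded $S/I_F$-module, and so $\sum_{n \le N} \dim_k H^n(F) = O(N^d)$. Proposition \ref{propupper} then gives $\sum_{n \le 6N} h_n = O(N^{d + m})$. Comparing with Theorem \ref{GrowthThm} and letting $N$ tend to infinity, we get $r \le d + m$. Since $\height I_F = r - d$, this is the assertion.
\end{proof}

\begin{cor} \label{CorCI}
Let $\operatorname{char} k \ne 2$, and let $F$ be a dg $S$-algebra with $H(F)$ bounded below. Suppose that the cohomology algebra of its closed fiber is
$$
H = \Lambda(y_1, \dots, y_a) \otimes_k k[w_1, \dots, w_e]/(f_1, \dots, f_e).
$$
Here the $y_i$ have odd degree at least three, the $w_j$ have positive even degree, and $f_1, \dots, f_e$ is a homogeneous regular sequence in $(w_1, \dots, w_e)^2$. Then $\height I_F \le a + e$.
\end{cor}

\begin{proof}
The algebra $H$ satisfies condition \eqref{ass3} of Assumptions \ref{ass}. Filtering $\Br A$ by word length shows that $\sum t_n q^n$ is bounded, coefficient by coefficient, by the Hilbert series of $\Tor^H(k,k)$ in total degree. That series is
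$$
\prod_{i=1}^a \frac{1}{1 - q^{|y_i| - 1}} \cdot \prod_{j=1}^e \frac{1 + q^{|w_j| - 1}}{1 - q^{|f_j| - 2}}.
$$
All the exponents are positive, so the coefficients in degrees up to $N$ add up to at most $2^e (N+1)^{a + e}$. Apply Theorem \ref{MainThm}.
\end{proof}

Theorem \ref{introthm} is the case of Corollary \ref{CorCI} in which $f_j = w_j^2$ for all $j$. The $y_i$ correspond to the spheres of odd dimension and the $w_j$ to those of even dimension.

To deduce Example \ref{IntroEx}, give the $x_i$ degree two and set $F = S \otimes_k A$ with differential $d + \sum_i x_i \xi_i$. This is a dg $S$-algebra, because the $\xi_i$ are derivations that anticommute with $d$ and with one another. Since $A$ is bounded below, $F$ is bounded below and semifree over $S$, its closed fiber is $A$, and $H(F) = \Ext_E(k, A)$. Now $\Ext_E(k, E)$ is one dimensional. So if $A$ is perfect over $E$, then $H(F)$ is finite dimensional, and Theorem \ref{introthm} gives $r \le m$.

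\begin{rem} \label{RemFinite}
The proof uses a lift of $S$ to characteristic zero over which one can differentiate with respect to the $x_i$. For the group $(\Z/p)^r$, the corresponding classes in integral cohomology are killed by $p$, so the argument does not carry over to free actions of finite groups. In fact the analogue of Theorem \ref{MainThm} is false for such actions, at least at the prime two. The compact Lie group $G_2$ contains $(\Z/2)^3$ \cite{BS}, which acts on it freely by translation. But the Poincar\'e series of $\Omega G_2$ is $1/((1 - q^2)(1 - q^{10}))$ over every field \cite{Bott}, so the growth exponent is only $m = 2$.
\end{rem}

\end{document}
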